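# The price of depth in compressed sensing with random generative priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a Gaussian ReLU network with latent dimension $k$ and depth $d$. We give a deterministic, nearly linear time algorithm that recovers every signal in the range of $G$ from $O(kd\log d)$ Gaussian measurements, with approximation factor $O(\sqrt d)$. Earlier efficient guarantees needed at least $kd^{90}$ or $k2^d$ measurements, times logarithms of the widths. We prove that both $kd\log d$ and $\sqrt d$ are optimal up to constants for polynomial estimators of degree up to $k^{0.99}$. With unlimited computation, a constant approximation factor takes only $\Theta(k\log d)$ measurements. Depth therefore creates a low-degree computational–statistical gap of order $d$.

## 1. Introduction

Let $\sigma(t)=\max(t,0)$ act entrywise, let $d\ge2$, and put
$$G_0(x)=x,\qquad G_i(x)=\sigma(W_iG_{i-1}(x)),\qquad G=G_d:\mathbb R^k\to\mathbb R^n .$$
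The matrices $W_i\in\mathbb R^{n_i\times n_{i-1}}$ have independent $N(0,2/n_i)$ entries. Other variances only rescale $G$. The measurement matrix $A\in\mathbb R^{m\times n}$ is independent of $G$ and has independent $N(0,1/m)$ entries. Given $G$, $A$ and
$$y=AG(x^*)+\nu,$$
we want to recover $G(x^*)$. A decoder has *approximation factor* $F$ if its error is at most $F|\nu|$. For a signal outside the range, the benchmark is $F$ times its distance to the range.

### Previous results

Bora, Jalal, Price and Dimakis [1] showed that exact least squares has a constant factor once $m\gtrsim kd\log n$. They gave no efficient algorithm with this guarantee.

For random networks, Hand and Voroninski [2] and Huang, Hand, Heckel and Voroninski [3] proved efficient recovery when every layer expands by a logarithmic factor. Daskalakis, Rohatgi and Zampetakis [4] weakened this to $n_i\ge \mathrm{poly}(d)\,n_{i-1}$. Joshi, Li, Plan and Yılmaz [5] allowed contracting layers, with $n_i\gtrsim5^ik$ and $m\gtrsim 2^dk$ up to logarithms.

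The best guarantee I know that is polynomial in $d$ is Cocola's [6]. It requires $m$ and the widths to be of order
$$\mathrm{poly}(1/\epsilon)\,k\sum_i\log(en_i/k),\qquad \epsilon\lesssim d^{-90},$$
and it tolerates arbitrary noise of size $d^{-42}|x^*|$.

Aubin et al. [7] computed message-passing thresholds at fixed depth by the methods of statistical physics. In the architectures they studied, the algorithmic gap shrinks with depth. I know of no previous computational lower bound for this model that grows with depth.

### Results

Write $L=\log(e\max_i n_i/k)$. Norms are Euclidean or operator norms. The letters $c,C$ denote positive constants, which are absolute except in Theorems 3 and 4 and Section 6. The upper bounds assume only
$$\min_{i\ge1} n_i\ge Ckd^7L^5. \tag{W}$$
No layer after the first has to expand. For equal widths, $n\ge C'kd^7\log^5d$ suffices. A *pass* is a forward or backward evaluation through the weights and $A$, so its cost is linear in the input size.

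**Theorem 1 (efficient recovery).** Under (W), with probability at least $1-e^{-kd}$ the network has the following properties.

(a) If $m\ge Ckd\log d$, then with probability at least $1-Ce^{-cm/d}$ over $A$, for all $x^*$, $\nu$ and $t$, the algorithm of Section 3 uses $O(\log d+t)$ passes and returns $\hat x$ with
$$|G(\hat x)-G(x^*)|\le C\big(\sqrt d\,|\nu|+2^{-t}|x^*|\big).$$
If $|\nu|\le cd^{-3/2}|x^*|$, its $t$-th gradient iterate satisfies $|x^{(t)}-x^*|\le2^{-t}|x^*|+6|\nu|$.

(b) For any one $x^*$ chosen independently of $A$, the same conclusions hold with $m\ge Ckd$.

(c) If $m\ge Ckd\log d$, there is a quadratic polynomial map $f$ with
$$\mathbb E_A\sup_{|x|=1}|f(A,AG(x))-x|^4\le0.01.$$

Part (b) also covers a fixed signal $z$ outside the range. Take $G(x^*)$ nearest to $z$ and $\nu=A(z-G(x^*))$. With high probability the limiting error is $O(\sqrt d)\operatorname{dist}(z,\operatorname{range}G)$.

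**Theorem 2 (unlimited computation).** Under (W), with probability at least $1-e^{-kd}$ the network has the following properties.

(a) If $m\ge Ck\log d$, then with probability at least $1-2e^{-cm}$, least squares has factor $3$ for all $x^*$ and $\nu$.

(b) For any $m$, with probability at least $1-e^{-m}$, a decoder with factor $F\ge1$ for all $x^*$ and $\nu$ exists only if $m\log(CF)\ge(k-1)\log d$.

**Theorem 3 (matching lower bounds for polynomials).** Fix $\alpha\in(0,1)$ and $b\ge4$. There are constants $B,d_0,c,C$, depending only on $\alpha$ and $b$, with the following property. Let $k\to\infty$, $d_0\le d\le k$ and $k^B\le n_i\le2^k$ for $i\ge1$. With probability at least $1-e^{-kd}$ over $G$, the following hold for every polynomial map $f(A,y)$ of degree at most $k^{1-\alpha}$. The coefficients of $f$ may depend arbitrarily on $G$.

(a) If $m\le ckd\log d$, then $f$ does no better than the zero estimator:
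$$\mathbb E_A\sup_{|x|=1}|f(A,AG(x))-x|^4\ge1-o(1).$$

(b) There is a random signal $z$, independent of $A$, such that for all $m\le k^b$,
$$\operatorname{dist}(z,\operatorname{range}G)\le Cd^{-3/2}\ \text{ always},\qquad \big(\mathbb E|f(A,Az)-z|^2\big)^{1/2}\ge c/d .$$

Theorems 1(c) and 3(a) place the uniform recovery threshold for polynomials at $\Theta(kd\log d)$. Theorem 3(b) shows that polynomials cannot attain the constant factor of [1], even with $k^b$ measurements.

For general algorithms we give reductions. Section 6 constructs laws $Q,P_1,P_2$ of $(A,y)$, for any number of rows up to $k^b$, such that
$$|\mathbb E_{P_i}f-\mathbb E_Qf|\le2k^{-2}\sqrt{\operatorname{Var}_Qf}\qquad\text{whenever }\deg f\le k^{1-\alpha}. \tag{1}$$
A test *distinguishes* $P_i$ from $Q$ if it accepts with probability at least $1/2$ under $P_i$ and $o(1)$ under $Q$.

**Theorem 4 (reductions).** In the setting of Theorem 3, consider a decoder that outputs a latent vector in time $T$ and succeeds with probability at least $3/4$. Running times below omit factors polynomial in the input size.

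(a) If it recovers all unit $x^*$ simultaneously to accuracy $c/d$ from $m\le ckd\log d$ noiseless measurements, then $P_1$ can be distinguished from $Q$ in time $T$.

(b) If it has factor $c\sqrt d$ for each fixed signal with $m\le k^b$, then $P_2$ can be distinguished from $Q$ in time $T$.

(c) If it recovers a uniformly random unit $x^*$ to accuracy $c/d$ from $m\le kd$ noiseless measurements, then $P_1$ with $mk^2$ rows can be distinguished from $Q$ in time $Te^{Cm/d}$.

**Scope.** All four theorems are unconditional, but they do not prove hardness for all efficient algorithms. From (1), the low-degree heuristic [8] predicts that distinguishing takes time roughly $\exp(k^{1-\alpha})$ at polynomial widths. That heuristic has counterexamples in general [9]. If it is correct here, Theorem 1(a) is optimal among efficient algorithms, and Theorem 1(b) is optimal up to a factor $k^{o(1)}$ in $m$. The exponents in (W) are not optimized.

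### The idea

The network maps the unit sphere into a set of diameter about $1/d$. The part of $G$ that is linear on the sphere is smaller, of size $d^{-3/2}$. Exhaustive search can use the whole variation. A low-degree method must start from the low-degree part, which carries a $1/d$ fraction of the variance.

Our algorithm extracts the linear part at successively finer scales, using a smoothed network. For the lower bound, we choose $x^*$ so that the low-degree part is hidden. This costs about $m/d$ in entropy, while about $k\log d$ is available.

We use the Weight Distribution Condition and the angle recursion of [2], and restrict the condition to subspaces as in [6]. The smoothing is related to multilayer message passing [10], to the surrogate Jacobian of [5], and to homotopy methods for tensor PCA [11]. The lower bound uses computationally quiet planting, as in [12], and the estimation framework of [13].

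## 2. Tools

For standard Gaussians $X,Y$ with correlation $\rho$, let $\kappa(\rho)=2\mathbb E\sigma(X)\sigma(Y)$. The arc-cosine formulas [14] are
$$\kappa(\cos\theta)=\frac{\sin\theta+(\pi-\theta)\cos\theta}{\pi},\qquad \kappa'(\cos\theta)=1-\frac\theta\pi=2\Pr(X>0,Y>0).$$
Let $\kappa_i$ be the $i$-fold composition. By the Hermite expansion of $\sigma$, each $\kappa_i$ is a power series with nonnegative coefficients summing to one.

**Lemma 5.** Uniformly in $i\ge0$,
$$\arccos\kappa_i(\cos\theta)\asymp\frac{\theta}{1+i\theta}\quad(0<\theta\le\pi),\qquad \kappa_i'(\cos\theta)\asymp(1+i\theta)^{-3}\quad(0<\theta\le\pi/2).$$

*Proof.* Let $\psi(\theta)=\arccos\kappa(\cos\theta)$ and $\theta_i=\psi^{\circ i}(\theta)$. We have $\kappa(\cos\theta)-\cos\theta=(\sin\theta-\theta\cos\theta)/\pi>0$. Hence $0<\psi(\theta)<\theta$ and $\psi(\theta)=\theta-\theta^2/(3\pi)+O(\theta^3)$. So $1/\psi(\theta)-1/\theta$ lies between two positive constants. This gives the first estimate, and also $\sum_j\theta_j^2\le C$.

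On $(0,\pi/2]$ we have $\log(1-\theta/\pi)=3\log(\psi(\theta)/\theta)+O(\theta^2)$. Summing gives $\kappa_i'(\cos\theta)=\prod_{j<i}(1-\theta_j/\pi)\asymp(\theta_i/\theta)^3$. ∎

The next lemma is a Weight Distribution Condition with biases. For an affine function $\ell(w)=\langle a,w\rangle+a_0$, put $\|\ell\|^2=|a|^2+a_0^2$.

**Lemma 6.** Let $w_1,\dots,w_n$ be independent $N(0,I_r)$ vectors. Let $t\ge1$, $0<\epsilon\le1/2$ and $n\ge C(r+t)\epsilon^{-2}\log^2(1/\epsilon)$. With probability at least $1-2e^{-t}$, for all affine $\ell,\ell'$ and all intersections $H$ of two affine halfspaces,
$$\Big|\frac1n\sum_j(1_H\ell\ell')(w_j)-\mathbb E\,1_H\ell\ell'\Big|\le\epsilon\|\ell\|\|\ell'\|.$$

*Proof.* The bilinear form is symmetric, so we may take $\ell=\ell'$ of norm one. Put $\delta=c\epsilon/\log(1/\epsilon)$.

The sets $H\cap\{\ell^2>s\}$ have VC dimension $O(r)$. By the VC inequality, with probability $1-e^{-t}$ their empirical and true measures all differ by at most $C\sqrt{(r+t)/n}\le\delta$.

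Choose $M=C\log(1/\delta)$ so that $\Pr(\ell^2>M)$ and $\mathbb E\ell^21_{\ell^2>M}$ are at most $\delta$. Integrating over $s\le M$ bounds the deviation of $1_H\min(\ell^2,M)$ by $\delta M$. Also, at most $2\delta n$ indices have $\ell(w_j)^2>M$.

A $q\times r$ standard Gaussian matrix has norm at most $\sqrt q+\sqrt r+\sqrt{2u}$ with probability $1-e^{-u}$. Take a union bound over all sets of $\lfloor2\delta n\rfloor$ indices. With probability $1-e^{-t}$, the sum of $\ell(w_j)^2$ over any such set is at most $Cn\delta\log(1/\delta)$. The total deviation is at most $C\delta\log(1/\delta)\le\epsilon$. ∎

For a set $T$ of radius at most $2$ and a standard Gaussian vector $g$, put
$$\operatorname{wid}(T)=\mathbb E\sup_{a\in T}|\langle g,a\rangle|,\qquad \delta_T(A)=\sup_{a,a'\in T}|\langle Aa,Aa'\rangle-\langle a,a'\rangle|.$$
The matrix deviation inequality [15, §9.1], applied to $T\pm T$, gives
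$$\Pr\big(\delta_T(A)>C(\lambda+\lambda^2)\big)\le2e^{-u^2},\qquad\lambda=(\operatorname{wid}(T)+u)/\sqrt m. \tag{2}$$

## 3. The algorithm

Define the Jacobians by $\Lambda_0(x)=I$ and
$$\Lambda_i(x)=\operatorname{diag}(1\{W_iG_{i-1}(x)>0\})\,W_i\Lambda_{i-1}(x),\qquad\Lambda=\Lambda_d .$$
Then $G_i(x)=\Lambda_i(x)x$, and piecewise linearity gives
$$G_i(x)-G_i(x')=\int_0^1\Lambda_i\big(x'+t(x-x')\big)(x-x')\,dt. \tag{3}$$

**The smoothed network.** Write $W_i=\sqrt{2/n_i}\,Z_i$ and $\sigma_\tau(s)=\mathbb E\sigma(s+\tau\xi)$, where $\xi\sim N(0,1)$. Let $P(p)$ be the orthogonal projection onto $p^\perp$, with $P(0)=I$. For a unit vector $x$ and $r\in(0,\pi/2]$, set
$$q_i=\kappa_i(\cos^2r),\qquad\tau_i=\sqrt{1-q_i},\qquad p_0=(\cos r)x,\qquad J_0=P(p_0).$$
For $i\ge1$, set
$$\tilde p_i=\sqrt{2/n_i}\,\sigma_{\tau_{i-1}}(Z_ip_{i-1}),\qquad p_i=\sqrt{q_i}\,\tilde p_i/|\tilde p_i|,$$
$$J_i=P(p_i)\operatorname{diag}\big(\sigma'_{\tau_{i-1}}(Z_ip_{i-1})\big)W_iJ_{i-1}.$$
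With $p=p_d$ and $J=J_d$, define
$$V(x,r)=J^\top A^\top\Big(y-\frac{|y|}{|Ap|}Ap\Big).$$
Computing $V$ takes one forward and one backward pass. We count real arithmetic, rounding and standard scalar functions, including the Gaussian distribution function, at unit cost. Note that $J^\top p=0$, and that $V(x,r)\perp x$ when $r<\pi/2$.

Let $r_j=0.1\cdot0.8^{j-1}$. To *round a unit vector at scale $r$*, round it to the lattice $\frac{r}{100\sqrt k}\mathbb Z^k$ and normalize. This moves it by an angle of at most $r/100$. Fix a unit vector $x_\circ$ and a small constant $c_0$.

1. **Initialize.** Let $x_1$ be the direction of $V(x_\circ,\pi/2)$, rounded at scale $r_1$.
2. **Anneal.** While $r_j>c_0/d$, compute $V=V(x_j,r_j)$. Let $x_{j+1}$ be $\cos(r_j/4)x_j+\sin(r_j/4)V/|V|$, rounded at scale $r_{j+1}$.
3. **Descend.** From the final direction $x$, put $x^{(0)}=|y|x/|AG(x)|$. Take $t$ gradient steps
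$$x^{(i+1)}=x^{(i)}+\Lambda(x^{(i)})^\top A^\top\big(y-AG(x^{(i)})\big).$$
4. **Select.** Return whichever of $x^{(t)}$ and $|y|x_\circ/|AG(x_\circ)|$ has the smaller residual $|y-AG(\cdot)|$.

If $V=0$ in step 1 or 2, round the current direction instead.

A *grid pair* is either $(x_\circ,\pi/2)$, or a pair $(x,r_j)$ with $r_j>c_0/d$ and $x$ a possible result of rounding at scale $r_j$. Comparing volumes of cubes and balls gives two facts:

- there are at most $e^{Ck\log d}$ grid pairs;
- at each scale $r$, at most $C^k$ of them lie within angle $r$ of a given unit vector.

A unit vector $z$ is *admissible* for $(x,r)$ if $\angle(x,z)\le r$ or $r=\pi/2$.

## 4. Geometry of the network

Suppose that
$$\epsilon\le c_*/(d^3L),\qquad \min_{i\ge1} n_i\ge CkdL\,\epsilon^{-2}\log^2(1/\epsilon), \tag{4}$$
where $c_*$ is a sufficiently small constant, chosen after $c_0$. Either (4) or (W) forces $L\ge\log d$. Thus (W) implies (4) with $\epsilon=c_*/(d^3L)$.

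Given $\Lambda_{i-1}(x)$, Sauer's lemma allows at most $(en_i/k)^k$ activation patterns at layer $i$. So $\Lambda_i$ takes at most $e^{kdL}$ values.

Condition on the first $i-1$ layers, and consider the subspaces
$$\operatorname{range}\Lambda_{i-1}(z)+\operatorname{range}\Lambda_{i-1}(z')+\operatorname{range}J_{i-1}+\mathbb Rp_{i-1}$$
over all $z,z'$ and all grid pairs. There are at most $e^{CkdL}$ of them, each of dimension at most $3k+1$. Apply Lemma 6, with $t=C'kdL$, to the rows of $Z_i$ projected onto each subspace. With probability at least $1-e^{-kd}$, its conclusion holds for all these subspaces at all layers. **We assume this event from now on.**

**Proposition 7.** For unit vectors $x,x'$ and $i\le d$:

(a) The singular values of $\Lambda_i(x)$ are $1+O(d\epsilon)$, and $G_i$ is $2$-Lipschitz.

(b) $\langle G_i(x),G_i(x')\rangle=\kappa_i(\langle x,x'\rangle)+O(d\epsilon)$.

(c) Both $\|\Lambda(x)^\top\Lambda(x')-I\|$ and $\|\Lambda(x)-\Lambda(x')\|^2$ are at most $Cd(\angle(x,x')+\epsilon)$.

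*Proof.* For $a\ne0$ we have $2\mathbb E1_{\langle w,a\rangle>0}\langle w,u\rangle^2=|u|^2$. So layer $i$ multiplies squared norms on $\operatorname{range}\Lambda_{i-1}(x)$ by $1\pm2\epsilon$. With (3), this proves (a).

By Lemma 6, the cosine of the angle between $G_i(x)$ and $G_i(x')$ is $\kappa$ of the preceding cosine, up to $O(\epsilon)$. Since $\kappa$ is $1$-Lipschitz, (b) follows.

For nonzero $a,a'$ at angle $\theta$, integration over a planar wedge gives
$$\big\|I-2\mathbb E1_{\langle w,a\rangle>0}1_{\langle w,a'\rangle>0}ww^\top\big\|\le2\theta/\pi .$$
By (a), the angle at every layer is at most $C\angle(x,x')$. So each layer changes $\Lambda_i(x)^\top\Lambda_i(x')$ by at most $C(\angle(x,x')+\epsilon)$. This gives the first bound in (c). Expanding the square gives the second. ∎

We record three consequences. By (b) and Lemma 5,
$$|G(x)-G(x')|\le C/d\qquad(|x|=|x'|=1). \tag{5}$$
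By (c) and (3), there is an absolute constant $c_1>0$ such that, whenever $x,x'$ lie within $c_1/d$ of a common unit vector,
$$\big|\Lambda(x)^\top(G(x)-G(x'))-(x-x')\big|\le|x-x'|/4. \tag{6}$$
Finally,
$$|G(x)-G(x')|\ge c\min(|x-x'|,1/d)\qquad(|x'|\le|x|=1). \tag{7}$$
For $|x-x'|\le c_1/d$, (7) follows from (6). Otherwise put $s=|x'|$ and $\theta=\angle(x,x')$. One of $1-s$ and $\theta$ is at least $c_1/(2d)$. So (b) and Lemma 5 give
$$|G(x)-G(x')|^2\ge(1-s)^2+2s(1-\kappa_d(\cos\theta))-Cd\epsilon\ge c/d^2.$$

Let $S$ consist of all nonzero differences $G(x)-G(x')$, normalized to unit length, together with all vectors $\Lambda(x)v$ with $|x|=|v|=1$.

**Lemma 8.** $\operatorname{wid}(S)\le C\sqrt{k\log d}$.

*Proof.* Fix $\eta\in[\sqrt{d\epsilon},1]$ and put $h=c_1\eta^2/d$. By homogeneity and symmetry, it suffices to cover differences with $|x'|\le|x|=1$.

Suppose $|x-x'|\le h$. By (3) and Proposition 7(a,c), the normalized difference is within $C\eta$ of some $\Lambda(x_0)v_0$, with $x_0,v_0$ in an $h$-net of the sphere. The same holds for every $\Lambda(x)v$.

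Suppose $|x-x'|>h$. By (7), the difference has norm at least $ch$. Moving $x,x'$ to a $c'\eta h$-net of the ball therefore changes its direction by $O(\eta)$.

So the logarithmic covering number of $S$ at radius $C\eta$ is at most $Ck\log(Cd/\eta)$.

The set $S$ also lies in $e^{2kdL}$ subspaces of dimension at most $2k$. At any smaller radius $\eta$, its logarithmic covering number is therefore at most $2kdL+2k\log(6/\eta)$. Dudley's entropy integral gives
$$\operatorname{wid}(S)\le C\sqrt{k\log d}+C\sqrt{d\epsilon}\sqrt{kdL}\le C\sqrt{k\log d}.\qquad∎$$

The next estimate drives the algorithm. The smoothed Jacobian retains a signal of size $K^{-3}$ while damping errors by $K^{-3/2}$.

**Proposition 9.** Let $z$ be admissible for a grid pair $(x,r)$, and put $K=1+dr$. Then
$$\|J\|\le CK^{-3/2},\qquad|G(z)-p|\le Cr/K,\qquad|J^\top G(z)-\gamma J_0z|\le Cd\epsilon K^{-3/2},$$
for a scalar $\gamma=(1+O(d^3\epsilon))\,\kappa_d'(\langle p_0,z\rangle)\asymp K^{-3}$.

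*Proof.* Put $g_i=G_i(z)/|G_i(z)|$, $\rho_i=\langle p_i,g_i\rangle$ and $b_i=J_i^\top g_i$. Fix $u\in\operatorname{range}J_i$, so that $u\perp p_i$. For independent standard Gaussians $w,\xi,\xi'$, let
$$X=\langle w,p_i\rangle+\tau_i\xi,\quad X'=\langle w,p_i\rangle+\tau_i\xi',\quad Y=\langle w,g_i\rangle,\quad U=\langle w,u\rangle .$$
The variables $X,X',Y$ are standard, and $U$ is independent of $(X,X')$. Hence
$$2\mathbb E\sigma(X)\sigma(X')=q_{i+1},\qquad2\mathbb E\sigma(X)\sigma(Y)=\kappa(\rho_i),\qquad\mathbb E1_{X>0}U\sigma(X')=0,$$
$$2\mathbb E1_{X>0}1_{X'>0}U^2=\kappa'(q_i)|u|^2,\qquad2\mathbb E1_{X>0}U\sigma(Y)=\kappa'(\rho_i)\langle u,g_i\rangle .$$
The last identity is Gaussian integration by parts in the direction $u$, on which $X$ does not depend.

Apply Lemma 6 for fixed $\xi,\xi'$ and then average over them. All five identities hold for empirical averages over the rows of $Z_{i+1}$, with error $2\epsilon$ times the appropriate power of $|u|$.

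Since $q_{i+1}\ge1/\pi$, the first identity shows that normalizing $\tilde p_{i+1}$ rescales it by $1+O(\epsilon)$. The third shows that the projection $P(p_{i+1})$ moves the image of $u$ by $O(\epsilon|u|)$. The other three then give
$$\rho_{i+1}=\kappa(\rho_i)+O(\epsilon),\qquad\|J_{i+1}\|^2\le(\kappa'(q_i)+2\epsilon)\|J_i\|^2,$$
$$b_{i+1}=\kappa'(\rho_i)b_i+O(\epsilon\|J_i\|).$$

By admissibility, $q_0$ and $\rho_0$ lie in $[\cos^2r,\cos r]$. Their arccosines therefore lie in $[r,\min(2r,\pi/2)]$. Lemma 5 gives $\|J_i\|^2\le C(1+ir)^{-3}$.

Let $\bar\rho_i=\kappa_i(\rho_0)$. Then $|\rho_i-\bar\rho_i|\le Cd\epsilon$, whereas $1-\bar\rho_i\asymp r^2/(1+ir)^2\ge c/d^2$. It follows that $1-\rho_i\asymp1-\bar\rho_i$, and that $\kappa''\le Cd$ between $\rho_i$ and $\bar\rho_i$. Consequently
$$\prod_{j=i}^{d-1}\kappa'(\rho_j)=(1+O(d^3\epsilon))\prod_{j=i}^{d-1}\kappa'(\bar\rho_j)\asymp\frac{(1+ir)^3}{K^3}.$$

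Unroll the recursion for $b_i$ from $b_0=J_0z$. The accumulated error is at most
$$C\epsilon K^{-3}\sum_{i\le d}(1+ir)^{3/2}\le Cd\epsilon K^{-3/2}.$$
Also $|g_d-p|^2\le2(1-\rho_d)\le Cr^2/K^2$. The claims follow because $|G(z)|=1+O(d\epsilon)$ and $r/K\ge c/d$. ∎

## 5. Proofs of Theorems 1 and 2

By (2) and Lemma 8, if $m\ge Ck\log d$ then with probability at least $1-2e^{-cm}$,
$$\delta_S(A)\le1/8. \tag{8}$$

### Proof of Theorem 2

A least squares solution satisfies $|A(G(\hat x)-G(x^*))|\le2|\nu|$. So (8) gives (a).

For (b), take $d^{k-1}$ unit vectors that are $1/d$-separated. By (5) and (7), their images are $c/d$-separated and lie within $C/d$ of $G(x_\circ)$. For fixed $w$, $\Pr(|Aw|>4|w|)\le e^{-4m}$. By Markov's inequality, with probability at least $1-e^{-m}$, half of the measurement vectors lie in one ball of radius $4C/d$.

A decoder with factor $F$ forces these vectors to be $c/(Fd)$-separated. Comparing volumes gives $(CF)^m\ge d^{k-1}$. ∎

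### Proof of Theorem 1

**Conditions on $A$.** Let $\delta_r=c_2K^{-1/2}$, with $c_2$ a small constant. Besides (8), we need the following for grid pairs $(x,r)$ and admissible $z$:
$$\begin{gathered}\|AJ\|\le2\|J\|,\qquad|Ap|\ge1/4,\qquad|A(G(z)-p)|\le Cr/K,\\ |J^\top(A^\top A-I)p|\le\|J\|,\qquad|J^\top(A^\top A-I)(G(z)-p)|\le C\delta_r\|J\|\,r/K.\end{gathered}\tag{9}$$

For (a), enlarge $S$ to $S'$ by adding, for each grid pair, the unit sphere of $\operatorname{range}J+\operatorname{span}(p,G(x))$. There are at most $e^{Ck\log d}$ such spheres, so $\operatorname{wid}(S')\le C\sqrt{k\log d}$. By (2), $\delta_{S'}(A)\le\min_r\delta_r$ with probability at least $1-2e^{-cm/d}$. Write
$$G(z)-p=(G(z)-G(x))+(G(x)-p). \tag{10}$$
Both terms are multiples of unit vectors in $S'$, and both have norm $O(r/K)$ by Proposition 9. This gives (9) for all grid pairs and all admissible $z$.

For (b), we need (9) only for $z=x^*/|x^*|$, and so only for $C^k$ grid pairs at each scale. Apply (2) to the unit sphere of $\operatorname{range}J+\operatorname{span}(p,G(z))$. Since $m\ge Ckd$ and the scales are geometric, the failure probability is at most
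$$\sum_r2C^ke^{-cm/(1+dr)}\le Ce^{-cm/d}.$$

The rest of the proof of (a) and (b) is deterministic. The algorithm is positively homogeneous in $y$, so assume $|x^*|=1$. Assume first that $|\nu|\le cd^{-3/2}$.

**One smoothed step.** Suppose $x^*$ is admissible for $(x,r)$, and put $\lambda=|y|/|Ap|$. By (9), $|\lambda-1|\le C(r/K+|\nu|)$. Since $J^\top p=0$,
$$V(x,r)=J^\top G(x^*)+J^\top(A^\top A-I)\big[(G(x^*)-p)+(1-\lambda)p\big]+J^\top A^\top\nu .$$
In both constructions above, $p$ and $\operatorname{range}J$ lie in a subspace on which $A$ has distortion at most $\delta_r$. So the fourth bound of (9) holds in the stronger form $|J^\top(A^\top A-I)p|\le\delta_r\|J\|$. With Proposition 9, this gives
$$|V/\gamma-J_0x^*|\le CK^{3/2}\big(d\epsilon+\delta_rr/K+|\nu|\big)\le Cr\big(d^{5/2}\epsilon+c_2+d^{3/2}|\nu|\big)\le\frac r{1000}. \tag{11}$$
Here we used $K^{3/2}\le Cd^{3/2}r$, valid for $c_0/d\le r\le\pi/2$, and took $c_*,c_2,c$ small.

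**Annealing.** We claim that $\angle(x_j,x^*)\le r_j$ for all $j$. At $r=\pi/2$ we have $J_0=I$, so (11) gives the claim for $j=1$.

Now let $r=r_j$ and $\theta=\angle(x_j,x^*)\le r$.

- If $\theta\le r/2$, any step of length at most $r/4$ leaves an angle of at most $3r/4$.
- If $\theta>r/2$, then $|J_0x^*|=\sin\theta\ge r/3$. By (11), $V/|V|$ is within $0.006$ of the unit tangent pointing to $x^*$. The new angle is at most $0.76r$.

After rounding, the angle is at most $0.8r=r_{j+1}$. This proves the claim. There are $O(\log d)$ annealing steps.

**Descent.** By (8) and Proposition 7(a),
$$|x^{(0)}-x^*|\le C(c_0/d+|\nu|),$$
with $C$ independent of $c_0$. We choose $c_0$ so that this is at most $c_1/d$. In that ball, (6), (8) and the Lipschitz bound give
$$|x^{(i+1)}-x^*|\le\tfrac14|x^{(i)}-x^*|+\tfrac18|G(x^{(i)})-G(x^*)|+3|\nu|\le\tfrac12|x^{(i)}-x^*|+3|\nu|.$$
So the iterates stay in the ball, and $|x^{(t)}-x^*|\le2^{-t}+6|\nu|$.

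**Large noise and selection.** If $|\nu|>cd^{-3/2}$, then by (5) and (8) the second candidate in step 4 has signal error $O(1/d+|\nu|)=O(\sqrt d\,|\nu|)$. If $x^*=0$, its error is $O(|\nu|)$. By (8), choosing the smaller residual loses at most a constant factor and an additive $O(|\nu|)$. This proves (a) and (b).

**The quadratic estimator.** For (c), use the grid pair $(x_\circ,\pi/2)$ and put
$$f(A,y)=J^\top A^\top(y-Ap)/\kappa_d'(0).$$
By Proposition 9 and (10),
$$\sup_{|x|=1}|f(A,AG(x))-x|\le Cd^3\epsilon+C\sqrt d\,\delta_{S'}(A).$$
By (2), the $L^4$ norm of $\delta_{S'}(A)$ is $O(\sqrt{k\log d/m})$. This proves (c). ∎

## 6. Lower bounds

Constants now depend on $\alpha$ and $b$, and $k$ and $d_0$ are large. Fix an integer $l\ge3$ with $\alpha(l+1)/2\ge b+5$, and put $\eta=k^{-b-5}$. For large $B$, condition (4) holds with $\epsilon=k^{-B/3}$. Fix a network in the event of Section 4.

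Let $x,x'$ be independent uniform unit vectors, and put $R=\langle x,x'\rangle$. The density of $R$ is proportional to $(1-R^2)^{(k-3)/2}$. We use the standard bounds $\|R\|_q\le C\sqrt{q/k}$ and $\Pr(|R|>1/2)\le2e^{-k/8}$. A prime on a vector or matrix denotes evaluation at $x'$.

### 6.1 Removing the low frequencies

Let $\Pi$ be the orthogonal projection of $L^2(S^{k-1})$ onto polynomials of degree at most $l$. Define
$$\mu=\mathbb EG(x),\qquad s^2=1-\mathbb E\kappa_d(R),\qquad g=\frac{G-\mu}s,\qquad v=\frac{G-\Pi G}s .$$
By Lemma 5, $s\asymp1/d$.

By the Funk–Hecke formula, applying $\Pi$ to a kernel $F(R)$ in either variable, or in both, gives the same kernel $(\Pi F)(R)$. Here $\Pi F$ is the projection of $F$ onto univariate polynomials of degree at most $l$, under the law of $R$. Put $\beta=(\kappa_d-\Pi\kappa_d)/s^2$.

**Lemma 10.** Uniformly in $x,x'$,
$$|g|^2=1+O(\eta),\qquad\langle v,v'\rangle=\beta(R)+O(\eta),\qquad\langle v,g'\rangle=\beta(R)+O(\eta).$$
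Moreover,
$$|1-\beta(1)|\le\frac Cd,\qquad|\beta(R)|\le C\,\frac{(|R|+k^{-1/2})^{l+1}}{1+d\arccos|R|}. \tag{12}$$

*Proof.* The range of $\Pi$ is rotation invariant and has dimension at most $(k+1)^l$. So $\Pi$ has norm at most $(k+1)^{l/2}$ on $L^\infty$. By Proposition 7(b), the three identities hold with error $C(k+1)^ld^3\epsilon$. This is at most $\eta$ for large $B$.

Write $\kappa_d(R)=\sum_ja_jR^j$ and $H(R)=\sum_{j>l}a_jR^j$, so that $s^2\beta=H-\Pi H$. For $0\le\theta\le\pi/2$, Lemma 5 gives
$$\kappa_d(\cos\theta)-\kappa_d(0)\le C\int_\theta^\infty\frac{t\,dt}{(1+d\cdot t)^3}\le\frac{Cd^{-2}}{1+d\theta}. \tag{13}$$
In particular, $\sum_{j\ge1}a_j2^{-j}\le Cd^{-3}$. Since $a_j\ge0$, we get $|H(R)|\le Cd^{-3}|R|^{l+1}$ for $|R|\le1/2$. For $|R|>1/2$, (13) bounds $|H(R)|$ with $\theta=\arccos|R|$.

Since $d\le k$, it follows that $\|H\|_2\le Cd^{-3}k^{-(l+1)/2}$. The density of $\sqrt kR$ is bounded below on $[-1,1]$. So the coefficients of $\Pi H$, as a polynomial in $\sqrt kR$, are $O(\|H\|_2)$. Hence
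$$|\Pi H(R)|\le Cd^{-3}(|R|+k^{-1/2})^{l+1}.$$
This proves the second bound in (12).

Finally, $\mathbb E\kappa_d(R)\ge a_0$, so
$$s^2(1-\beta(1))=\Pi\kappa_d(1)-\mathbb E\kappa_d(R)\le\sum_{j=1}^la_j+|\Pi H(1)|\le Cd^{-3}.$$
In the other direction, $1-\beta(1)=|g-v|^2+O(\eta)\ge-C\eta$. ∎

### 6.2 The planted laws

In each law, $A$ has rows $a_j/\sqrt m$ and $y=A\mu+s\zeta/\sqrt m$. This is an invertible linear change of variables, so it preserves polynomial degree.

Under $Q$, the rows $(a_j,\zeta_j)\in\mathbb R^{n+1}$ are independent standard Gaussians. Under $P_1$ and $P_2$, first draw $x$ uniformly from the sphere. Then draw the rows independently as follows.

**The law $P_1$.** Put $u=v/\langle v,g\rangle$. Draw a standard Gaussian $(a^0,\zeta)$ and set
$$a=a^0+(\zeta-\langle a^0,g\rangle)u .$$
Then $\langle a,g\rangle=\zeta$, so $y=AG(x)$ exactly. We have planted a solution by changing $A$ only in the high-frequency direction $v(x)$.

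Given $x$, the covariance of $a$ is $I+\Gamma$, where
$$\Gamma=uh^\top+hu^\top,\qquad h=\tfrac12(1+|g|^2)u-g .$$
Lemma 10 gives $|h|^2=\beta(1)^{-1}-1+O(\eta)$ and $\langle u,h'\rangle=\beta(R)(\beta(1)^{-2}-\beta(1)^{-1})+O(\eta)$. Therefore
$$|h|^2\le C/d,\qquad|\langle u,h'\rangle|\le C(|\beta(R)|/d+\eta). \tag{14}$$

**The law $P_2$.** Put $u=v/|v|$ and $h=0$. Draw a standard Gaussian $a$ and set $\zeta=\langle a,u\rangle$. Then $A$ is Gaussian and independent of $x$, and $y=Az$ for $z=\mu+su$. By Lemma 10,
$$|z-G(x)|=s|u-g|\le Cd^{-3/2}. \tag{15}$$

In both laws, given $x$, a row is a centered Gaussian with covariance $I+\Delta$, where
$$\Delta=\bar u\bar h^\top+\bar h\bar u^\top,\qquad\bar u=(u,0),\quad\bar h=(h,1).$$
Let $M$ be the $2\times2$ matrix of inner products between $(\bar u,\bar h)$ and $(\bar u',\bar h')$. Direct calculation gives
$$\det(I-t\Delta\Delta')=1-2t(M_{11}M_{22}+M_{12}M_{21})+t^2(\det M)^2. \tag{16}$$
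The same formula holds for $\Gamma$, with $(u,h)$ in place of $(\bar u,\bar h)$.

Put $\omega=|\beta(R)|+\eta$. Then $M_{22}=O(1)$ and the other entries are $O(\omega)$. So the at most two nonzero eigenvalues of $\Delta\Delta'$ have modulus $O(\omega)$.

We also use a standard Gaussian integral. For symmetric $E,E'$ of norm less than one, the densities of $N(0,I+E)$ and $N(0,I+E')$ relative to $N(0,I)$ have inner product
$$\det(I-EE')^{-1/2}. \tag{17}$$

### 6.3 Polynomials learn almost nothing

Let $D=\lfloor k^{1-\alpha}\rfloor$, $m\le k^b$ and $P\in\{P_1,P_2\}$.

**Proposition 11.** Inequality (1) holds. Moreover, let $\phi(x)$ be any centered vector-valued function with $|\phi|\le2$. Every polynomial map $f$ of degree at most $D$ satisfies
$$\mathbb E_P|f-\phi(x)|^2\ge\mathbb E|\phi|^2-Ck^{-4}.$$

*Proof.* Let $\Psi_{x,j}$ represent the functional $f\mapsto\mathbb E_P[f\mid x]$ on the degree-$j$ Hermite subspace of $L^2(Q)$. This definition does not require a density.

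For a row $w\sim N(0,I+\Delta)$, the Hermite generating function has expectation
$$\mathbb Ee^{\langle\xi,w\rangle-|\xi|^2/2}=e^{\xi^\top\Delta\xi/2}.$$
So the odd components vanish, and $\Psi_{x,2j}$ is homogeneous of degree $j$ in $\Delta$. Applying (17) to $\sqrt t\Delta$ and $\sqrt t\Delta'$, for small $t>0$, gives
$$\sum_jt^j\langle\Psi_{x,2j},\Psi_{x',2j}\rangle=\det(I-t\Delta\Delta')^{-m/2}.$$
The coefficients are dominated by those of $(1-C\omega t)^{-m}$. The $j$-th one thus has modulus at most $(Cm\omega)^j$.

For $1\le j\le D$, (12) gives $\|\omega\|_j\le C(D/k)^{(l+1)/2}+\eta\le Ck^{-b-5}$. Hence
$$\mathbb E\,|\langle\Psi_{x,2j},\Psi_{x',2j}\rangle|\le k^{-4j}. \tag{18}$$
In particular, $\Psi_{2j}=\mathbb E_x\Psi_{x,2j}$ has $\|\Psi_{2j}\|_2\le k^{-2j}$. Cauchy–Schwarz gives (1).

Next we compare norms under $P$ and $Q$. Gaussian hypercontractivity states that $\|F\|_q\le(q-1)^{\deg F/2}\|F\|_2$ for polynomials $F$ and $q\ge2$. For scalar $f$ of degree at most $D$, it gives
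$$\Big\|\sum_{j=1}^D\Psi_{2j}\Big\|_{D+1}\le\sum_{j\ge1}(D/k^2)^j\le\frac2k,\qquad\|f^2\|_{1+1/D}\le e^2\|f\|_2^2 .$$
By Hölder's inequality,
$$\mathbb E_Pf^2=\mathbb E_Q\Big[f^2\Big(1+\sum_{j=1}^D\Psi_{2j}\Big)\Big]\ge\tfrac12\mathbb E_Qf^2 .$$
Summing over coordinates extends this to polynomial maps.

Finally, $\mathbb E_x[\phi(x)\Psi_{x,0}]=0$, and (18) gives $\|\mathbb E_x[\phi(x)\Psi_{x,2j}]\|_2^2\le4k^{-4j}$. Therefore
$$\mathbb E_P\langle f,\phi\rangle\le Ck^{-2}(\mathbb E_Q|f|^2)^{1/2}\le Ck^{-2}(\mathbb E_P|f|^2)^{1/2}.$$
Expand $\mathbb E_P|f-\phi|^2$ and minimize over $\mathbb E_P|f|^2$. ∎

### 6.4 The planting is invisible in $A$

**Proposition 12.** If $m\le ckd\log d$, the law of $A$ under $P_1$ has $\chi^2$-divergence $o(1)$ from the Gaussian law.

*Proof.* By (14), $\|\Gamma\|\le C/\sqrt d<1$. By (14) and (16),
$$\det(I-\Gamma\Gamma')\ge1-C(|\beta(R)|/d+\eta).$$
So (17) gives
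$$1+\chi^2=\mathbb E\det(I-\Gamma\Gamma')^{-m/2}\le(1+o(1))\,\mathbb E\exp\big(Cm|\beta(R)|/d\big).$$

Put $\theta=\arccos|R|$. We claim that
$$\frac{R^4\log d}{1+d\theta}\le CR^2\log\frac1{1-R^2}.$$
For $|R|\le1/2$, the left side is at most $R^4$, which suffices. For $|R|>1/2$, write $\log d=\log(d\theta)+\log(1/\theta)$. This bounds $\log d/(1+d\theta)$ by $1+\log(1/\sin\theta)$, which also suffices.

By (12) and $l\ge3$, for small enough $c$ the exponent is therefore at most $Y+o(1)$, uniformly, where
$$Y=\frac k{16}R^2\log\frac1{1-R^2}.$$
Since $R$ is of order $k^{-1/2}$, $Y\to0$ in probability. The density of $R$ also gives $\mathbb Ee^{2Y}\le\mathbb E(1-R^2)^{-k/8}\le C$. Hence $\mathbb Ee^Y\to1$. ∎

### Proof of Theorem 3

For (a), put $\mathcal E(A)=\sup_{|x|=1}|f(A,AG(x))-x|$. Apply Proposition 11 with $\phi(x)=x$, and then Cauchy–Schwarz:
$$1-Ck^{-4}\le\mathbb E_{P_1}\mathcal E(A)^2\le\sqrt{1+\chi^2}\,\big(\mathbb E_A\mathcal E(A)^4\big)^{1/2}.$$
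The last expectation is over an exactly Gaussian $A$. Proposition 12 gives (a).

For (b), apply Proposition 11 to $P_2$, with $\phi=g$ and the polynomial $(f-\mu)/s$. It gives $\mathbb E|f-G(x)|^2\ge(1-o(1))s^2$. Now use (15), $s\asymp1/d$ and $d\ge d_0$. ∎

### Proof of Theorem 4

Each test accepts when it finds $\hat x$ with $|y-AG(\hat x)|\le s/4$. We may assume that the testing instance has at least $Ck\log d$ rows, since a decoder can ignore extra rows. Subsets of rows are always rescaled to the standard normalization.

**Under $Q$, no such $\hat x$ exists.** Write $y=A\mu+s\xi$, with $\xi\sim N(0,I/m)$ independent of $A$. Note that $|G(x_\circ)-\mu|\le2s$. With probability $1-o(1)$, all of the following hold:

- inequality (8);
- $0.9\le|\xi|\le1.1$ and $|A(G(x_\circ)-\mu)|\le4s$;
- $|\langle A^\top\xi,a\rangle|\le0.01$ for every $a\in S$, and for the unit vector along $G(x_\circ)-\mu$.

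The last point follows from Lemma 8, because $A^\top\xi$ is $N(0,|\xi|^2I/m)$ given $\xi$.

Suppose $\hat x$ is accepted. Then $|A(G(\hat x)-G(x_\circ))|\le6s$, so $|G(\hat x)-G(x_\circ)|\le7s$ by (8). Thus
$$\langle\xi,y-AG(\hat x)\rangle\ge0.81s-0.09s>1.1\,s/4,$$
which contradicts Cauchy–Schwarz.

**Under $P_1$ and $P_2$, accurate estimates are accepted.** Under $P_1$, with probability $1-o(1)$, $A$ is a Gaussian matrix satisfying (8) plus a rank-one matrix of norm $O(1)$. Under $P_2$, $A$ is Gaussian, and (15) gives $|y-AG(x)|\le Cd^{-3/2}$ with probability $1-o(1)$. In both cases, every $\hat x$ with $|G(\hat x)-G(x)|\le c'/d$ is then accepted, for a small constant $c'$.

Part (a) follows, since by Proposition 12 the decoder's success event has probability at least $3/4-o(1)$ under $P_1$. Part (b) follows from (15).

**Part (c).** Split the $mk^2$ rows into $m$ groups of size $k^2$. Choose a uniform index $I_j$ in each group, and run the decoder on the chosen rows. Let $q$ be its success probability conditional on $x$ and all the rows.

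Let $w_x$ be the density of $N(0,I)$ relative to $N(0,I+\Gamma)$. The matrix $\Gamma$ has rank at most two and norm $O(d^{-1/2})$. So (17), after whitening, gives $\mathbb E_{P_1}[w_x(a)^2\mid x]\le1+C/d$.

Tilt the joint law of $x$, the rows and the indices by $\prod_jw_x(a_{j,I_j})$. Under the tilted law, the chosen $a$'s are independent standard Gaussians, independent of $x$. The decoder then succeeds with probability at least $3/4$.

By Cauchy–Schwarz, the tilted probability that it succeeds and $q\le t$ is at most $(e^{Cm/d}t)^{1/2}$. Take $t=e^{-Cm/d}/100$. Then $q>t$ with tilted probability at least $0.65$.

This event depends only on $x$ and the rows. Their tilted marginal has density
$$\prod_{j=1}^m\Big(k^{-2}\sum_iw_x(a_{j,i})\Big),$$
whose second moment is at most $(1+C/(dk^2))^m=1+o(1)$. So $q>t$ with probability at least $0.65-o(1)$ under $P_1$ itself.

Run the decoder on $\lceil10/t\rceil$ independent choices of indices. For large $k$, one of its outputs is accepted with probability more than $1/2$. ∎
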